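\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\glct}{\operatorname{glct}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\divi}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

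\title[Reider's bicanonical theorem in higher dimensions]{On Reider's bicanonical theorem in dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the bicanonical map of a $3$-fold of general type with volume greater than $5400$ is birational unless the $3$-fold is fibered by curves or surfaces with non-birational bicanonical map, and that it is generically finite unless there is a pencil of numerical Godeaux surfaces. In any dimension, beyond an effective bound for the volume, all $m$-canonical maps with $m\geq 2$ are determined by a single almost holomorphic fibration of the canonical model. This makes the lifting principle of Chen and Liu effective. For Gorenstein canonical models the bound is doubly exponential in the dimension, and examples show that such growth is necessary.
\end{abstract}
\maketitle

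\section{Introduction}

Let $V$ be a smooth projective variety of general type, with $m$-canonical map $\varphi_{m,V}$. If $V$ is fibered by subvarieties $F$, then $|mK_V|$ restricts to a subsystem of $|mK_F|$, so $\varphi_{m,V}$ inherits every defect of $\varphi_{m,F}$. For surfaces of large volume nothing else goes wrong. Reider \cite{Reider}, completing work of Bombieri, showed that if $\vol(V)\geq 10$, then $\varphi_{2,V}$ is birational unless $V$ has a pencil of curves of genus $2$. Xiao \cite{Xiao} showed that the bicanonical map of a surface is generically finite except for numerical Godeaux surfaces, those with volume $1$ and $p_g=0$.

This paper deals with the same problem in higher dimensions.

\begin{question}\label{q}
Is there an effective bound for the volume beyond which all defects of $\varphi_{m,V}$, $m\geq2$, come from a fibration? In particular, when is the bicanonical map of a $3$-fold of large volume birational, and when is it generically finite?
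\end{question}

Let $r_n$ be the least integer such that $\varphi_m$ is birational for all $m\geq r_n$ and all $n$-folds of general type. The closest earlier results are the following.
\begin{itemize}
\item Chen, Jiang and Yan \cite{CJY}, answering a question of Chen and Zhang, proved that the bicanonical image of a $3$-fold with $p_g\geq202$ has dimension at least $2$. Jiang and Liu \cite{JL} reached the same conclusion for $\vol>12^6$. For $3$-folds of large volume and $m\geq 3$, see \cite{Tod,DiB,Xu} and the introduction of \cite{JL}.
\item Wang \cite{Wang} proved that $m$-canonical maps with $m\geq 2$ have birationally bounded fibers in each dimension.
\item Chen and Liu \cite{CL} proved the \emph{lifting principle}: on an $n$-fold of sufficiently large volume, $\varphi_m$ is birational for $m\geq r_{n-1}$. Their main tool is an extension theorem for $m$-canonical forms, $m\geq2$, from fibers. It rests on boundedness theorems and is not effective.
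\end{itemize}

Our first theorem answers Question~\ref{q} for $3$-folds.

\begin{thm}\label{thm3}
Let $V$ be a smooth projective $3$-fold of general type with $\vol(V)>5400$.
\begin{enumerate}
\item For $m\geq2$, the map $\varphi_{m,V}$ fails to be birational if and only if $V$ has a rational fibration by curves or surfaces $F$ such that $\varphi_{m,F}$ is not birational.
\item If $V$ has a pencil of numerical Godeaux surfaces, then the image of $\varphi_{2,V}$ is a surface. Otherwise $\varphi_{2,V}$ is generically finite, of degree at most $8$.
\end{enumerate}
\end{thm}

The second holds in every dimension. In it the fibers are allowed to be points.

\begin{thm}\label{thmn}
Let $V$ be a smooth projective $n$-fold of general type, $n\geq2$, with canonical model $X$. Let $r\geq2$ be an integer such that either $r\geq r_{n-1}$ or $\varphi_{r,V}$ is generically finite. If
$$\vol(V)>r^{2^{n(n+3)}},$$
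then there is an almost holomorphic fibration $X\dashrightarrow T$ with $\dim T>0$ such that
\begin{equation}\label{eq:surj}
H^0(X,mK_X)\longrightarrow H^0(F_1,mK_{F_1})\oplus H^0(F_2,mK_{F_2})
\end{equation}
is surjective for all $m\geq2$ and any two distinct very general fibers $F_1,F_2$.
\end{thm}

\begin{cor}\label{cor}
In Theorem~\ref{thmn}, let $F$ be a very general fiber and let $m\geq2$.
\begin{enumerate}
\item $|mK_V|\neq\emptyset$ if and only if $|mK_F|\neq\emptyset$, and then $\varphi_{m,V}$ and $\varphi_{m,F}$ have the same general fibers. In particular, one is birational if and only if the other is.
\item $\varphi_{m,V}$ is birational if $m\geq r_{n-1}$.
\item If $X$ is $\bQ$-factorial of Picard number one, then $\varphi_{m,V}$ is birational.
\end{enumerate}
\end{cor}

With an unspecified bound, a statement like \eqref{eq:surj} on some birational model of $V$ can be extracted from \cite{CL}. What is new in Theorem~\ref{thmn} is the bound, and the fact that the fibration is almost holomorphic on the canonical model itself. The proof is independent of \cite{CL}.

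For $4$-folds one may take $r=57$ by \cite{Chen18}. If $K_X$ is Cartier, one may take $r=3n^2$ by \cite{EKL}, and the bound is then doubly exponential in $n$. In general it is an explicit power of $r_{n-1}$, a number which we do not estimate. Our constants are not optimal, but doubly exponential growth cannot be avoided. Let $s_1,s_2,\ldots=2,3,7,43,\ldots$ be Sylvester's sequence, $s_{i+1}=s_1\cdots s_i+1$.

\begin{thm}\label{thmex}
For every $n\geq2$ there is an $n$-dimensional canonical model $X$ with $K_X$ Cartier and $K_X^n=2(s_n-1)^2>2^{2^{n-1}}$, such that $\varphi_{2,X}$ is not birational, although $\varphi_{2,F}$ is birational for the general fiber $F$ of every rational fibration of $X$ with $0<\dim F<n$.
\end{thm}

Thus the best constant in Theorem~\ref{thm3} lies between $72$ and $5400$.

The fibrations come from gaps between the successive minima of $K_X$ in the sense of Ambro and Ito \cite{AI}. On a fiber, a small multiple of $K_X$ cannot create non-klt points, provided that the global log canonical threshold of the fiber is bounded below. Section~\ref{sec:glct} gives such bounds. The connectedness lemma then makes the fibration almost holomorphic, and vanishing extends the forms. For pencils on $3$-folds, these last two steps are due to Chen, Chen and Jiang \cite{CCJ} and to Jiang and Liu \cite[Section~4]{JL}.

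\section{Preliminaries}

We work over $\bC$ and follow the terminology of \cite{KM}. A \emph{canonical model} is a projective variety $X$ with canonical singularities and $K_X$ ample. The volume and the pluricanonical forms of a singular variety are those of a resolution.

\subsection{Generic points and fibrations}\label{ss:gen}
Let $X$ be a canonical model of dimension $n$. Fix a countable algebraically closed field $k\subset\bC$ over which $X$ is defined. A closed point is \emph{$k$-generic} if it lies on no proper subvariety defined over $k$. The group $\Aut(\bC/k)$ permutes such points transitively. If a subvariety contains one of them, then they are dense in it.

A \emph{rational fibration} is a dominant rational map $f:X\dashrightarrow T$ with irreducible general fiber. We take $T$ smooth and projective, and by a fiber we mean its closure in $X$. We call $f$ \emph{almost holomorphic} if it restricts to a proper morphism between dense open subsets.

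Let $f$ be defined over $k$ and let $F$ be a fiber over a $k$-generic point. It is of general type. When $|mK_F|\neq\emptyset$, we say that $\varphi_{m,X}$ is \emph{determined by $f$} if $|mK_X|\neq\emptyset$ and two $k$-generic points of $X$ have the same image under $\varphi_{m,X}$ exactly when they lie on one fiber and have the same image under the $m$-canonical map of that fiber. The general fibers of $\varphi_{m,X}$ and $\varphi_{m,F}$ then coincide. This is the case whenever \eqref{eq:surj} is surjective for all pairs of distinct $k$-generic fibers.

\begin{defn}
Let $a>0$ be rational and $\dim T>0$. We call $f$ \emph{$a$-isolated} if, for a $k$-generic fiber $F$, there is a linear system $\cL\subset|NK_X|$, with $NK_X$ Cartier, such that $\mult_F\cL\geq Na$ and $F$ is an irreducible component of $\Bs\cL$.
\end{defn}

\begin{lem}\label{lem:subadj}
Let $f$ be $a$-isolated, $c=\dim T$ and $d=n-c>0$. Let $\tilde F$ be a resolution of a $k$-generic fiber $F$, with a morphism $\sigma$ to its canonical model $F_0$. Then $(1+\frac ca)K_X|_{\tilde F}-\sigma^*K_{F_0}$ is pseudo-effective. In particular, $\vol(F)\leq(1+\frac ca)^d\,K_X^d\cdot F$.
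\end{lem}
\begin{proof}
A multiple of the sum of many general members of $\cL$ gives $\Delta\sim_\bQ\lambda K_X$ with $\lambda\leq c/a$ such that, near a general point of $F$, the pair $(X,\Delta)$ is lc and $F$ is its only lc center. Let $\eta>0$ be rational. After tie breaking, Kawamata's subadjunction \cite[\S8.6]{Kol07} gives $(1+\frac ca+\eta)K_X|_{F'}\sim_\bQ K_{F'}+\Delta'$ on the normalization $F'$ of $F$, with $\Delta'\geq0$. So for divisible $l$, the $l$-canonical forms of $\tilde F$ give a subsystem of $|l(1+\frac ca+\eta)K_X|_{\tilde F}|$ with moving part $|l\sigma^*K_{F_0}|$. Now let $\eta\to0$.
\end{proof}

\subsection{Separating two points}
The next lemma is the last step of the method of Angehrn and Siu; see \cite[\S6]{Kol97}.

\begin{lem}\label{lem:cut}
Let $x\neq y$ be smooth points of $X$, and let $0\leq\Delta\sim_\bQ\lambda K_X$ with $\lambda<1$. Assume that the non-klt locus of $(X,\Delta)$ contains $x$ and $y$ and has dimension at most $1$ at both. Assume also that
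$$\lambda+\frac{\#(Z\cap\{x,y\})}{K_X\cdot Z}<1$$
for every irreducible curve $Z$. Then for each $m\geq2$ some section of $mK_X$ vanishes at exactly one of $x,y$.
\end{lem}
\begin{proof}
Decreasing $\Delta$ and possibly exchanging the points, we may assume that the pair is lc at $x$. Suppose that it is also lc at $y$, with a different minimal center. After another exchange the minimal center at $y$ misses $x$, and we add to $\Delta$ a small multiple of a pluricanonical divisor which contains that center and misses $x$. So we may assume that either the pair is not lc at $y$, or it is lc at both points with the same minimal center. Put $I=\{x\}$ in the first case and $I=\{x,y\}$ in the second.

The minimal center $Z$ at $x$ is $x$ itself or a curve which is smooth at $I$. As $K_X$ is ample, there is $H\sim_\bQ\mu K_X$ with $\lambda+\mu<1$, a small multiple of a general member of a linear system with base locus $I$, such that $H|_Z$ has order greater than $1$ at each point of $I$ if $Z$ is a curve. Then $(X,\Delta+H)$ is lc neither at $x$ nor at $y$. For $0<\eta\ll1$ the same holds for $(1-\eta)\Delta+H$, and $x$ is an isolated point of its non-klt locus. Kawamata--Viehweg vanishing on a log resolution gives a section of $mK_X$ vanishing at $y$ but not at $x$.
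\end{proof}

On surfaces we use the following special case of a result of Ma\c{s}ek.

\begin{lem}[{\cite[Proposition~4]{Mas}}]\label{lem:masek}
Let $M$ be a nef $\bQ$-divisor on a smooth projective surface $S$, and let $x\neq y$ lie outside the support of its fractional part. Suppose that, for some $\beta\geq2$, we have $M^2>2\beta^2$ and $M\cdot C\geq\frac{\beta}{\beta-1}\#(C\cap\{x,y\})$ for every irreducible curve $C$. Then $|K_S+\lceil M\rceil|$ separates $x$ and $y$.
\end{lem}

\subsection{Global log canonical thresholds}
We write $A_Y(v)$ for the log discrepancy of a divisorial valuation $v$ over $Y$, homogeneous in $v$. If $F$ is of general type with canonical model $F_0$, put
$$\glct(F)=\sup\{t\mid (F_0,tD)\text{ is lc for all }0\leq D\sim_\bQ K_{F_0}\}.$$
This equals $1/(2g-2)$ for a curve of genus $g$, and is $+\infty$ for a point. We recall that on a smooth variety $Y$, an effective $\bQ$-divisor $D$ with all multiplicities at most $\mu$ satisfies $v(D)\leq\mu A_Y(v)$.

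\section{Effective bounds for GLCT}\label{sec:glct}

We begin with surfaces of small volume. Koll\'ar's method gives $\glct\geq 1/200$ for $K^2\leq8$, $p_g\leq1$ \cite{CJY}, and $\glct\geq1/429$ for $K^2\leq11$ \cite{JL}. We use the Hodge index theorem instead.

\begin{prop}\label{prop:93}
If $S$ is a minimal surface of general type with $\nu:=K_S^2\leq9$, then $\glct(S)\geq1/93$.
\end{prop}
\begin{proof}
Let $E_i$ be the $(-2)$-curves and let $(c_{ij})$ be the inverse of the matrix $(-E_i\cdot E_j)$. By Noether's formula and inequality, $h^{1,1}(S)=10+10p_g-8q-\nu\leq62$, so there are at most $61$ such curves. The inverse Cartan matrices of type $A_l$, $D_l$, $E_l$ have diagonal entries at most $\max\{l-2,30\}$, and no entry exceeds three times the diagonal entry of its row. Hence
$$c_{jj}\leq59,\qquad 0\leq c_{ij}\leq3c_{ii}.$$

Let $C$ be an irreducible curve with $e=K_S\cdot C\geq1$ and maximal multiplicity $\mu$. Put $n_i=C\cdot E_i$, $a_j=\sum_ic_{ij}n_i$ and $C^*=C+\sum a_jE_j$. As $(S,\sum E_j)$ is lc, $v(C^*)\leq(\mu+\max a_j)A_S(v)$ for all $v$. Every effective $D\sim_\bQ K_S$ has the form $\sum d_CC^*$ with $d_C\geq0$ and $\sum d_C\,K_S\cdot C=\nu$. So it suffices to prove $\frac\nu e(\mu+a_j)\leq93$.

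Put $Q=\sum c_{ij}n_in_j$. We have $C^2+Q=(C^*)^2\leq e^2/\nu$ and $C^2+e+2=2p_a(C)\geq\mu(\mu-1)$. Therefore
$$Q+\mu(\mu-1)\leq e^2/\nu+e+2.$$
If $e=1$, we use $a_j\leq3\sum c_{ii}n_i\leq3Q$ to get $\nu(\mu+a_j)\leq10\nu+3\leq93$. If $e\geq2$, the Cauchy--Schwarz inequality gives first $a_j^2\leq59Q$ and then
\begin{align*}
\frac\nu e(\mu+a_j)&\leq\frac\nu e\Big(\frac12+\sqrt{60\big((\mu-\tfrac12)^2+Q\big)}\Big)\\
&\leq\frac{\nu}{2e}+\sqrt{60\Big(\nu+\frac{\nu^2}e+\frac{9\nu^2}{4e^2}\Big)}<78.\qedhere
\end{align*}
\end{proof}

In higher dimensions we use de Jong's construction of alterations from pointed stable curves (see \cite{AdJ}), and keep track of the divisors which it extracts. By Abhyankar's lemma, a normal finite cover of a toroidal pair which is \'etale over the interior is again toroidal.

\begin{lem}\label{lem:alt}
Let $0\neq h\in\bC[x_1,\dots,x_d]$ have degree at most $b$. There are a toroidal pair $(Y,\Sigma)$ and a proper, surjective, generically finite morphism $Y\to\bA^d$ such that
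\begin{enumerate}
\item $Y\setminus\Sigma$ is \'etale over $\bA^d\setminus\{h=0\}$;
\item for each component $G$ of $\Sigma$, the restriction of $\ord_G$ to $\bC(\bA^d)$ is a multiple of $\ord_E$, where $E$ is a prime divisor over $\bA^d$ with $A_{\bA^d}(E)\leq(b+2)^{2^{d+1}-4}$.
\end{enumerate}
\end{lem}
\begin{proof}
For $d=1$ take $Y=\bA^1$. For $d>1$, choose linear coordinates $(x',y)$ so that the degree of $h$ in $y$ equals its total degree. Let $g$ be the squarefree part of $y(y-1)h$, taken monic in $y$. Its degree $e$ satisfies $2\leq e\leq b+2$. Its discriminant $h'\in\bC[x']$ has degree at most $e(e-1)\leq e^2-2$. Apply induction to $h'$ and normalize in a splitting field of $g$. We get a toroidal pair $(Y',\Sigma')$ satisfying (1) for $h'$, and (2) with the bound $e^{2^{d+1}-8}$. The roots $y_1,\dots,y_e$ of $g$ are regular functions on $Y'$, and are distinct off $\Sigma'$.

Together with $\infty$, the roots define a map $Y'\setminus\Sigma'\to M_{0,e+1}$. It extends to $Y'\to\overline M_{0,e+1}$. Indeed, $\overline M_{0,e+1}$ is embedded in a product of projective lines by the cross ratios $\rho$. Locally $\rho$ and $1-\rho$ are units times Laurent monomials. As their sum is $1$, one of their inverses is regular, so $\rho$ is a morphism to $\bP^1$.

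The pull-back of the universal curve is toroidal, the boundary being the sections and the preimage of $\Sigma'$, because its nodes have local equations $zw=\text{monomial}$. Forgetting all marked points except $0,1,\infty$ maps it birationally onto $Y'\times\bP^1$. Let $(Y,\Sigma)$ be the part over $Y'\times\bA^1$. Then (1) holds. The sections lie over components of $\{g=0\}$, which have log discrepancy $1$.

Any other component $G$ of $\Sigma$ is a component of the stable curve over the generic point of a component $G'$ of $\Sigma'$. By stability, some $z=(y-y_i)/(y_j-y_i)$ is a coordinate on it. So $\ord_G$ is the Gauss extension of $\ord_{G'}$ in the variable $z$. Let $q\ord_E$ and $q'\ord_{E'}$ be the restrictions of these valuations to $\bC(x',y)$ and $\bC(x')$. From $dx'\wedge dy=(y_j-y_i)\,dx'\wedge dz$ and $2\ord_{G'}(y_j-y_i)\leq\ord_{G'}h'$ we get
$$qA(E)=q'A(E')+\ord_{G'}(y_j-y_i)\leq\Big(1+\frac{e(e-1)}2\Big)q'A(E').$$
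Moreover, $q$ lies in the value group of $\ord_{G'}$ on $\bC(x',y_i,y_j)$, and $q'\mathbb Z$ has index at most $e(e-1)$ in that group. So $q'\leq e(e-1)q$, and $A(E)\leq e^4A(E')\leq e^{2^{d+1}-4}$.
\end{proof}

\begin{prop}\label{prop:glct}
Let $F$ be a $d$-fold of general type, $d\geq1$, such that $\varphi_{r,F}$ is generically finite. Then
$$\glct(F)\geq\big((d+4)\,r^d\vol(F)\big)^{-2^{d+1}}.$$
\end{prop}
\begin{proof}
Put $u=r^d\vol(F)$. We may assume that $F$ is smooth, that $\sigma:F\to F_0$ is a morphism to the canonical model, and that $d+1$ general sections of $rK_F$ define a generically finite morphism $\gamma:F\to\bP^d$. Let $P=\sigma^*K_{F_0}$ and $H=\gamma^*\OO(1)$. As $rP-H$ is $\bQ$-effective, $\deg\gamma\leq u$ and $P\cdot H^{d-1}\leq u/r$.

Let $C$ be the preimage of a general line. If $d>1$, projection from a general point of $\bP^d$ makes $C$ a fiber of a $\frac1r$-isolated fibration $F_0\dashrightarrow\bP^{d-1}$. Lemma~\ref{lem:subadj} gives $2g(C)-2\leq(1+(d-1)r)u/r\leq du$, and this bound is trivial for $d=1$. By Hurwitz's formula, the reduced branch divisor of the Stein factorization of $\gamma$ has degree $b\leq(d+2)u$. Put $B=(b+2)^{2^{d+1}-4}$.

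Fix a divisorial valuation $v$ of $\bC(F)$ and a chart $\bA^d\subset\bP^d$ on which it has a center. Let $h$ be the equation of the branch divisor in this chart. For a rational $m$-canonical form $s$, put $A_s(\ord_G)=1+\frac1m\ord_G(s)$ and extend homogeneously. This function is unchanged by pulling back to a finite extension of $\bC(F)$. Since $K_{F_0}$ is ample, there is a regular pluricanonical form $s$ with $A_s(v)=A_{F_0}(v)$.

Take $(Y,\Sigma)$ from Lemma~\ref{lem:alt} and normalize it in a compositum of $\bC(Y)$ and $\bC(F)$. By purity of the branch locus it stays toroidal, hence lc. Let $G$ be a component of $\Sigma$, and suppose that $\ord_G$ has value group $q\mathbb Z$ on $\bC(F)$. Then $A_s(\ord_G)\geq q$ because $s$ is regular, while $\ord_Gh\leq q\cdot\deg\gamma\cdot bB$. Hence
$$\tfrac1m\divi_Y(s)+\Sigma\geq\tfrac1{ubB}\divi_Y(h).$$
Both sides are $\bQ$-Cartier. Extending $v$ to $\bC(Y)$, we obtain
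$$A_s(v)=A_{Y,\Sigma}(v)+v\big(\tfrac1m\divi_Y(s)+\Sigma\big)\geq\frac{v(h)}{ubB}.$$
Next, the function $h^ms/(dx_1\wedge\dots\wedge dx_d)^m$ has no pole on the normalization of $\bA^d$ in $\bC(F)$. Therefore
$$A_{\bA^d}(v)\leq A_s(v)+v(h)\leq(1+ubB)A_{F_0}(v).$$

Finally, let $0\leq D\sim_\bQ P$. The divisor $\gamma_*D$ has degree at most $u$. As $D$ is nef, the negativity lemma gives $\gamma^*\gamma_*D\geq D$. So $v(D)\leq u(1+ubB)A_{F_0}(v)$, and $u(1+ubB)\leq((d+4)u)^{2^{d+1}}$.
\end{proof}

\section{The geometry of canonical models of large volume}

Throughout this section $X$ is a canonical model of dimension $n$, and $k$ is as in Subsection~\ref{ss:gen}. The first lemma is a form of the differentiation argument of Ein, K\"uchle and Lazarsfeld \cite{EKL}.

\begin{lem}\label{lem:diff}
Let $y$ be $k$-generic and $0\leq D\sim_\bQ K_X$. There is $0\leq D'\sim_\bQ K_X$ such that $y\notin\Supp D'$ and $\mult_xD'\geq\mult_xD-\mult_yD$ for every smooth point $x$.
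\end{lem}
\begin{proof}
Write $ND=\divi(s)$ with $NK_X$ Cartier. A derivation of $\bC$ over $k$ acts on $H^0(X,NK_X)=H^0(X_k,NK_{X_k})\otimes_k\bC$. In a trivialization defined over $k$ it acts as a derivation of $\OO_X$, so it lowers the order at any point by at most one.

Let $z_1,\dots,z_n\in k(X_k)$ be \'etale coordinates at $y$. The numbers $z_j(y)$ are algebraically independent over $k$, so there are derivations $\partial_i$ with $\partial_i(z_j(y))=\delta_{ij}$. Then $\partial_i$ acts on the leading form of $s$ at $y$ as $-\partial/\partial z_i$. After $\ord_ys$ suitable steps we reach a section which does not vanish at $y$.
\end{proof}

\begin{notation}\label{not}
For $x$ $k$-generic and $t>0$, let $B_x(t)$ be the intersection of the supports of all $0\leq D\sim_\bQ K_X$ with $\mult_xD\geq t$. If it is not $X$, it is the base locus of a single system $\cL\subset|NK_X|$ with $\mult_x\cL\geq Nt$. Put $\epsilon_0=0$ and
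$$\epsilon_i=\inf\{t>0\mid\dim_xB_x(t)\geq i\}\qquad(1\leq i\leq n).$$
The numbers $0<\epsilon_1\leq\dots\leq\epsilon_n$ do not depend on $x$. They are the successive minima of \cite{AI}, in reverse order. By Lemma~\ref{lem:diff}, every $k$-generic point $y\in B_x(t)$ satisfies
\begin{equation}\label{eq:tri}
\mult_yD\geq\mult_xD-t\ \text{ for all }D,\quad\text{hence}\quad B_y(t')\subset B_x(t+t').
\end{equation}
\end{notation}

The next estimate is due to Ambro and Ito \cite{AI}. We include a proof because we need this precise form.

\begin{lem}\label{lem:AI}
We have $K_X^n\leq n!\,\vol\{u\in\mathbb R^n\mid0\leq u_1\leq\dots\leq u_n,\ u_i\leq\epsilon_i\}$. In particular, $K_X^n\leq n!\,\epsilon_1\cdots\epsilon_n$ and $K_X^n\leq\epsilon_n^n$.
\end{lem}
\begin{proof}
Fix $t_i>\epsilon_i$ and $i$-dimensional subvarieties $Z_i\subset B_x(t_i)$ through $x$. Let $R_j$ be the space of leading forms of degree $j$ at $x$ of sections of $NK_X$. By \eqref{eq:tri}, these forms have multiplicity at least $j-Nt_i$ along the tangent cone of $Z_i$.

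For a space of forms, the existence of such an $i$-dimensional cone for each $i$ is a closed $\mathrm{GL}_n$-invariant condition on the Grassmannian. By Borel's fixed point theorem it is satisfied by a Borel-fixed space of dimension $\dim R_j$. That space is spanned by monomials $z^\alpha$, and its cones may be taken to form the coordinate flag. So $\alpha_1+\dots+\alpha_i\leq Nt_i$ for all $i$. Sum over $j$, and let $N\to\infty$ and $t_i\to\epsilon_i$.
\end{proof}

That small Seshadri constants at general points lead to fibrations goes back to Nakamaye and to Hwang and Keum \cite{HK}. Gaps between successive minima are also used by Balla\"y \cite{Bal}.

\begin{lem}\label{lem:fib}
Suppose that $\epsilon_{d+1}>2\epsilon_d$ for some $0\leq d<n$. Then there is a rational fibration $f$ over $k$ such that the fiber $F$ through a $k$-generic point $x$ has dimension $d$, and
\begin{enumerate}
\item $F\subset B_x(t)$ for all $t>\epsilon_d$;
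\item $f$ is $a$-isolated for every rational $0<a<\epsilon_{d+1}-\epsilon_d$;
\item $K_X^d\cdot F\leq2^{n-d}\,n!\,\epsilon_1\cdots\epsilon_d$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $\epsilon_d<t<\epsilon_{d+1}/2$. Both $B_x(t)$ and $B_x(2t)$ have dimension $d$ at $x$, so they share a $d$-dimensional component $Z$ through $x$. Let $y\in Z$ be $k$-generic and on no other component of $B_x(2t)$. By \eqref{eq:tri}, $Z$ is the only component of $B_y(t)$ through $y$.

By conjugation, for every $k$-generic $x$ the set $B_x(t)$ has a unique component $F_x$ through $x$. It does not depend on $t$ in the given range, and $F_y=F_x$ for a dense set of $y\in F_x$. The assignment $x\mapsto F_x$ commutes with $\Aut(\bC/k)$. So the Chow point of $F_x$ is defined over $k(x)$, and is the value at $x$ of a rational map defined over $k$. The fiber of this map through $x$ is $F_x$. This gives $f$ and (1). For (2), use \eqref{eq:tri} and the system defining $B_x(t')$, where $\epsilon_d+a<t'<\epsilon_{d+1}$.

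Let $\eta>0$ be small. Choose successively $D_n,\dots,D_{d+1}\sim_\bQ K_X$ such that $\mult_xD_i\geq\epsilon_i-\eta$ and $D_i$ contains no component through $x$ of $D_n\cap\dots\cap D_{i+1}$. This is possible since these components have dimension $i$. By \eqref{eq:tri}, $\mult_FD_i\geq\epsilon_i/2$. Intersect the $D_i$ one at a time, discarding the components which miss $x$. As $K_X$ is ample, we get $K_X^n\geq(K_X^d\cdot F)\prod_{i>d}(\epsilon_i/2)$. Now (3) follows from Lemma~\ref{lem:AI}.
\end{proof}

The following is our extension theorem.

\begin{thm}\label{thm:ext}
Let $f:X\dashrightarrow T$ be $a$-isolated, with $c=\dim T$ and $k$-generic fiber $F$. Suppose that
$$\lambda:=2c/a<\min\{1,\glct(F)\}.$$
Then $f$ is almost holomorphic, and \eqref{eq:surj} is surjective for all $m\geq2$ and any two distinct $k$-generic fibers.
\end{thm}
\begin{proof}
Choose, over $k$, a resolution $\pi:W\to X$ such that $g=f\pi$ is a morphism, and a dense open set $U\subset T$ over which $g$ is smooth. We may assume that there is a morphism $\sigma:g^{-1}(U)\to\cX$ to the relative canonical model, and that the fibers $\cX_p$ are the canonical models of the fibers $W_p$. Write $K_W=\pi^*K_X+E$, and $K_W=\sigma^*K_\cX+E_\cX$ over $U$. Each $0\leq D\sim_\bQ K_X$ comes from a pluricanonical form, and so determines $0\leq D_\cX\sim_\bQ K_\cX$ with $\pi^*D+E=\sigma^*D_\cX+E_\cX$ over $U$. As $K_X$ is ample, this shows that $E\geq E_\cX$. Therefore
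\begin{equation}\label{eq:comp}
\lambda\pi^*D-E\leq\lambda\sigma^*D_\cX-E_\cX.
\end{equation}
Fix $k$-generic points $p_1\neq p_2$ of $T$, with fibers $F_i=\pi(W_{p_i})$.

\medskip\noindent\emph{Step 1. After possibly exchanging the indices, there is $\cL\subset|NK_X|$ with multiplicity at least $Na/2$ along both $F_1$ and $F_2$, such that $F_1$ is a component of $\Bs\cL$.}

Let $\cL_i\subset|N_0K_X|$ be systems isolating $F_i$ as in the definition. Put $\mu_1=\frac1{N_0}\mult_{F_2}\cL_1$ and $\mu_2=\frac1{N_0}\mult_{F_1}\cL_2$. We may assume $\mu_1\geq\mu_2$. Apply Lemma~\ref{lem:diff} to a general member of $\frac1{N_0}\cL_2$ at a very general point of $F_1$. We get $D'\sim_\bQ K_X$ with $F_1\not\subset\Supp D'$ and $\mult_{F_2}D'\geq a-\mu_2$. Then $\frac12(\frac1{N_0}\cL_1+D')$ has multiplicity at least $a/2$ along both fibers. Let $\cL$ be spanned by a suitable multiple of it.

\medskip
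Let $\rho:W'\to W$ be a log resolution of $\pi^*\cL$ and $E$ which dominates the blow-up of $W_{p_1}\cup W_{p_2}$. Put $\pi'=\pi\rho$, $g'=g\rho$ and $P=\pi'^*K_X$, and write
$$K_{W'}=P+E',\qquad\pi'^*\cL=\mathcal M+G,\qquad\Theta=\tfrac\lambda NG-E',$$
with $\mathcal M$ free and $G$ fixed. Let $S$ be the union of the components of $\Theta$ with coefficient at least $1$. The divisor obtained by blowing up $W_{p_i}$ has coefficient $c-1$ in $E'$ and at least $c$ in $\frac\lambda NG$. So $\rho(S)\supset W_{p_1}\cup W_{p_2}$.

\medskip\noindent\emph{Step 2. The point $p_1$ is isolated in $g'(S)$.}

Otherwise $g'(S)$ contains a curve through $p_1$. Since $F_1$ is a component of $\Bs\cL$, this curve has a point $p$, $k$-generic in $T$, such that some member $ND$ of $\cL$ does not contain $\pi(W_p)$. Then $D_\cX$ does not contain $\cX_p$. As $\lambda<\glct(F)$, the pair $(\cX_p,\lambda D_\cX|_{\cX_p})$ is klt. By inversion of adjunction, $(\cX,\lambda D_\cX)$ is klt near $\cX_p$. The crepant pull-back to $W'$ of the left side of \eqref{eq:comp} is at least $\Theta$. So all coefficients of $\Theta$ over a neighborhood of $p$ are less than $1$, contradicting $p\in g'(S)$.

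\medskip\noindent\emph{Step 3. The map $f$ is almost holomorphic.}

The divisor $\pi'_*\Theta$ is effective, and $-(K_{W'}+\Theta)\sim_\bQ\frac\lambda N\mathcal M-(1+\lambda)P$ is $\pi'$-nef. By the connectedness lemma \cite[Theorem~5.48]{KM}, $S\cap\pi'^{-1}(x)$ is connected for every $x\in X$. If $x\in F_1\cap F_2$, its image in $g'(S)$ would be connected and contain $p_1$ and $p_2$, against Step~2. So any two distinct $k$-generic fibers are disjoint.

If $f$ were undefined at a point $x\in F_1$, then $g(\pi^{-1}(x))$ would be connected, of positive dimension, and contain $p_1$. It would then contain a second $k$-generic point, which we have just excluded. So the preimage in $W$ of the indeterminacy locus does not dominate $T$, and $f$ is almost holomorphic. After shrinking $U$, the model $\cX$ is an open subset of $X$.

\medskip\noindent\emph{Step 4. Extension of forms.}

The divisor $mE'+\Theta$ is effective, and
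$$(m-1)K_{W'}-(mE'+\Theta)\sim_\bQ(m-1-\lambda)P+\tfrac\lambda N\mathcal M$$
is nef and big. Consider
$$\cE'=g'_*\OO_{W'}(mK_{W'}-\lfloor mE'+\Theta\rfloor)\ \subset\ \cE=g'_*\OO_{W'}(mK_{W'}).$$
By Kawamata--Viehweg vanishing and the Leray spectral sequence, $H^1(T,\cE')=0$. So $H^0(X,mK_X)\to H^0(T,\cE/\cE')$ is surjective.

By Step~3, local sections of $\cE$ over $U$ are $m$-canonical forms on open subsets of $X$, so their divisors are at least $mE'$. Hence $\cE'=\cE$ on $U\setminus g'(S)$, and by Step~2 the stalk at $p_1$ is a direct summand of $\cE/\cE'$. Local sections of $\cE'$ vanish on $W_{p_i}$, since they have order greater than $m(c-1)$ along its blow-up.

As $p_1$ is $k$-generic, every $m$-canonical form on $W_{p_1}$ extends to a local section of $\cE$. By the above, it then extends to a global form vanishing on $W_{p_2}$. In particular restriction to $F_1$ is surjective, and by conjugation so is restriction to $F_2$. The surjectivity of \eqref{eq:surj} follows.
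\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmn}]
Put $t_1=(n+3)\,2^n\,n!\,r$ and $t_{d+1}=t_d^{4^{d+1}}$. Then $t_1\leq r^{2^{n+1}}$ and $t_n=t_1^{2^{n^2+n-2}}$, so $t_n^n\leq r^{2^{n(n+3)}}$. By Lemma~\ref{lem:AI}, $\epsilon_n>t_n$. Let $d\geq0$ be the least integer with $\epsilon_{d+1}>t_{d+1}$. Then $\epsilon_d\leq t_{d+1}/2$, and Lemma~\ref{lem:fib} gives an $a$-isolated fibration with $d$-dimensional fibers $F$ and $a=t_{d+1}/2$. For it, $\lambda\leq4n/t_{d+1}<1$. By Theorem~\ref{thm:ext}, it remains to check that $\lambda<\glct(F)$ when $d>0$.

Since $\epsilon_d\leq t_d$, Lemmas~\ref{lem:subadj} and~\ref{lem:fib} give $\vol(F)\leq2^nn!\,t_d^d$. So $(d+4)r^d\vol(F)\leq t_d^{2d}$. Under either hypothesis on $r$ the map $\varphi_{r,F}$ is generically finite; note that $r_d\leq r_{n-1}$, as products show. Proposition~\ref{prop:glct} gives
$$\glct(F)\geq t_d^{-d2^{d+2}}\geq t_d^{1-4^{d+1}}>4n/t_{d+1}.\qedhere$$
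\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (1) follows from \eqref{eq:surj} and Subsection~\ref{ss:gen}, and it implies (2). In (3), the preimage of a general ample divisor on $T$ gives an ample divisor on $X$ which is disjoint from $F$. So $F$ is a point.
\end{proof}

\section{The geometry of bicanonical maps of $3$-folds}

In this section $\dim X=3$, and we keep Notation~\ref{not}. Theorem~\ref{thm:ext} handles fibers of small volume. For the other fibers we separate points directly.

\begin{prop}\label{prop:curve}
If $\epsilon_1\leq6$ and $\epsilon_2>12$, then every $\varphi_{m,X}$ with $m\geq2$ is determined by the fibration by curves given by Lemma~\ref{lem:fib}.
\end{prop}
\begin{proof}
Let $C_x$ be the fiber through a $k$-generic point $x$, and let $g$ be its genus. Any irreducible curve $Z$ through $x$ lies in $B_x(t)$ for $t>K_X\cdot Z$. In particular $\epsilon_1\leq K_X\cdot C_x\leq2g-2$. If $g=2$, the fibration is therefore $10$-isolated, and Theorem~\ref{thm:ext} applies because $4/10<1/2$.

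Let $g\geq3$. We show that $|mK_X|$ separates any two $k$-generic points $x\neq y$. Fix a rational number $a>6$ and numbers $t,t'$ with $\epsilon_1+a<t<t'<\epsilon_2$. Lemma~\ref{lem:subadj} gives $K_X\cdot C_x\geq4/(1+2/a)>3$. If $Z\neq C_x$ is an irreducible curve through $x$, the fibers through its $k$-generic points sweep out a surface. By \eqref{eq:tri} this surface lies in $B_x(u)$ for all $u>K_X\cdot Z+\epsilon_1$. So $K_X\cdot Z\geq\epsilon_2-\epsilon_1>6$.

We claim that $B_x(t)$ contains no surface $S$ through a $k$-generic point. Such an $S$ misses $x$ and is not defined over $k$. On a resolution $\pi:W\to X$ over $k$, its strict transform $\tilde S$ has a conjugate $\tilde S'\neq\tilde S$, which is algebraically equivalent to it. Take $0\leq D\sim_\bQ K_X$ with $\mult_xD\geq t'$, and replace $\tilde S$ by $\tilde S'$ in $\pi^*D$. The result $D_1\equiv\pi^*K_X$ has multiplicity at least $t'$ at $x$ and does not contain $\tilde S$. The divisor $\pi^*K_X-\frac t{t'}D_1$ is numerically a positive multiple of $\pi^*K_X$, so its stable base locus lies in the exceptional locus of $\pi$. Hence some $0\leq D_2\sim_\bQ K_X$ has $\mult_xD_2\geq t$ and does not contain $S$. This proves the claim.

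Let $D_x\sim_\bQ K_X$ be the normalized sum of many general members of the system defining $B_x(t)$. It has multiplicity at least $a$ along $C_x$. Put $\Delta=\frac2aD_x$ if $y\in C_x$, and $\Delta=\frac2a(D_x+D_y)$ otherwise. The non-klt locus of $(X,\Delta)$ contains $x$ and $y$, and by the claim has dimension $1$ at both. The sum in Lemma~\ref{lem:cut} is less than $\frac13+\frac23$ in the first case and less than $\frac23+\frac13$ in the second. So $x$ and $y$ are separated.
\end{proof}

The second half of the next proof refines arguments of \cite[Section~4]{CJY} and \cite[Section~4]{JL}.

\begin{prop}\label{prop:pencil}
If $K_X^3>5400$, $\epsilon_2\leq12$ and $\epsilon_3>24$, then every $\varphi_{m,X}$ with $m\geq2$ is determined by the pencil of surfaces given by Lemma~\ref{lem:fib}.
\end{prop}
\begin{proof}
Resolve the pencil over $k$ by $\pi:W\to X$, and write $P=\pi^*K_X=K_W-E$. Let $F\subset W$ be a $k$-generic fiber, $\sigma:F\to S$ its minimal model, and $\nu=K_S^2$. As $P^2\cdot F\leq\nu$, the divisor $P-\frac{1800}\nu F$ is big by \cite[Theorem~2.2.15]{Laz}. By Lemma~\ref{lem:fib}(2), so is $P-12F$. Thus the pencil is $a$-isolated for
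$$a=\max\{12,1800/\nu\}.$$
If $\nu\leq9$, then $2/a\leq1/100$, and we conclude by Proposition~\ref{prop:93} and Theorem~\ref{thm:ext}.

Let $\nu\geq10$ and put $\theta=\frac{a-2}{a+1}$. We have $\theta\geq\frac{64}{67}$ if $\nu\leq27$, and $\theta\geq\frac{10}{13}$ if $\nu\geq28$. In both cases $(\theta-\frac12)\sqrt{\nu/2}>1$. Choose $\beta$ with $1+\frac12\sqrt{\nu/2}<\beta<\theta\sqrt{\nu/2}$. Then
\begin{equation}\label{eq:beta}
\beta>2,\qquad2\beta^2<\theta^2\nu,\qquad\frac\beta{\beta-1}<2\theta.
\end{equation}

Write $P\equiv aF+Z$ with $Z\geq0$ defined over $k$. We may assume that $Z+E$ has simple normal crossing support. Put $L=(m-1)P-\frac2aZ$, so that $K_W+\lceil L\rceil\leq mK_W$. For distinct $k$-generic fibers, $L-F_1-F_2\equiv(m-1-\frac2a)P$ is nef and big. By Kawamata--Viehweg vanishing,
$$H^0(W,K_W+\lceil L\rceil)\longrightarrow\bigoplus_{i=1,2}H^0(F_i,K_{F_i}+\lceil L|_{F_i}\rceil)$$
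is surjective. Put $M=L|_F$. It suffices to show that $|K_F+\lceil M\rceil|$ separates any two points $x,y\in F$ which are $k$-generic in $X$ and are separated by $|mK_F|$.

The divisor $M$ is nef, and $M-(m-1)\theta\,\sigma^*K_S$ is pseudo-effective by Lemma~\ref{lem:subadj}. An irreducible curve $C\subset F$ through $x$ or $y$ moves, so it is nef and has geometric genus at least $2$. Therefore
$$M^2\geq\theta^2\nu,\qquad M\cdot C\geq(m-1)\,\theta\,K_S\cdot\sigma(C).$$
If $K_S\cdot\sigma(C)\leq3$, the Hodge index theorem gives $\sigma(C)^2=0$. Then $K_S\cdot\sigma(C)=2$, and $C$ is a general fiber of a genus $2$ fibration of $F$. By \eqref{eq:beta} and Lemma~\ref{lem:masek}, the points are separated unless $m=2$ and both lie on such a fiber $C$.

In the remaining case $M^2>8$ and $M\cdot C\leq K_F\cdot C=2$, so $M-2C$ is big. Write $M\equiv2C+R$, where $R\geq0$ does not contain $C$. Then $M-\frac12R-C\equiv\frac12M$ is nef and big. On a surface Kawamata--Viehweg vanishing needs no normal crossing hypothesis. So $|K_F+\lceil M-\frac12R\rceil|$ cuts out on $C$ a complete system $|K_C+D|$ with $\deg D>0$. This system defines a nonconstant map of degree at most $3$. Up to a fixed part it is a subsystem of $|2K_C|$, so that map is birationally the hyperelliptic quotient. Hence $x$ and $y$ are separated unless they are conjugate on $C$, and in that case $|2K_F|$ does not separate them either.
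\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $X$ be the canonical model of $V$. We claim that all $\varphi_{m,X}$ with $m\geq2$ are determined by one fibration, with fibers $F$ of dimension at most $2$. If $\epsilon_1>6$, this follows from Lemma~\ref{lem:fib} with $d=0$ and Theorem~\ref{thm:ext}. If $\epsilon_1\leq6$ and $\epsilon_2>12$, it is Proposition~\ref{prop:curve}. Suppose that $\epsilon_1\leq6$ and $\epsilon_2\leq12$. Then $\epsilon_3>24$, since otherwise Lemma~\ref{lem:AI} would give
$$K_X^3\leq6\int_0^6\int_{u_1}^{12}(24-u_2)\,du_2\,du_1=5400.$$
So Proposition~\ref{prop:pencil} applies, and the claim is proved.

The claim gives the ``only if'' part of (1). The ``if'' part holds for any volume.

For (2), recall that $\varphi_{2,F}$ is generically finite unless $F$ is a numerical Godeaux surface, in which case its image is a curve \cite{Xiao}. So $\varphi_{2,V}$ is generically finite, or $F$ is a numerical Godeaux surface and the image of $\varphi_{2,V}$ is a surface. Conversely, any pencil of such surfaces prevents generic finiteness. In the generically finite case $\deg\varphi_{2,V}=\deg\varphi_{2,F}$. This is at most $2$ if $\dim F\leq1$. For a surface of volume $\nu$ it is at most $4\nu/(\nu+\chi(\OO_F)-2)\leq8$.
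\end{proof}

\section{Examples}

Our examples are double covers of the toric varieties attached to the simplices with axes $s_1,\dots,s_{n-1},s_n-1$. These simplices are familiar as lattice polytopes of very large volume without interior lattice points; see \cite{AWW}.

\begin{proof}[Proof of Theorem~\ref{thmex}]
Put $q=s_n-1=s_1\cdots s_{n-1}\geq2^{2^{n-2}}$. Let $a_0=a_n=1$ and $a_i=q/s_i$ for $0<i<n$. Then $a_1+\dots+a_n=q$. On $\bP=\bP(a_0,\dots,a_n)$, the sheaf $L=\OO(q)$ is an ample, globally generated line bundle, and $|L|$ is birational. Let $B=\{h=0\}$ be a general hypersurface of degree $4q+2$, and let
$$\rho:X=\{z^2=h\}\longrightarrow\bP$$
be the double cover, where $z$ has weight $2q+1$.

On $\bA^{n+1}\setminus\{0\}$, the base ideal of the forms of degree $4q+2$ contains $(x_0^2,x_n^2)$, which has log canonical threshold $1$. So $(\bP,\frac12B)$ is klt, and so is $X$. As $K_X=\rho^*L$ is Cartier and ample, $X$ is a canonical model, with $K_X^n=2q^n/\prod a_i=2q^2$. Since $2q<2q+1$, no section of $2K_X$ involves $z$. So $\varphi_{2,X}$ is birationally equivalent to $\rho$.

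Let $F$ be a general fiber of a rational fibration, of dimension $d$ with $0<d<n$. If $\rho|_F$ is birational, then so is $\varphi_{2,F}$. Otherwise the covering involution preserves $F$ and acts trivially on the base, and we must show that $|2K_F|$ separates its general orbits. All canonical forms on $X$ are anti-invariant, because $\bP$ is rational. Let $\omega$ be the restriction, to a resolution of $F$, of the form corresponding to $x_0^q$. It is anti-invariant, and its divisor contains the pull-back of $\{x_0^q=0\}$.

In the affine coordinates $y_i=x_i/x_0^{a_i}$, some $\eta=dy_{i_1}\wedge\dots\wedge dy_{i_d}$ is nonzero on $\rho(F)$. Along $\{x_0=0\}$ it has a pole of order at most $1+\sum_ja_{i_j}$, and this is at most $q$ because $d<n$. So $x_0^q\eta$ is a reflexive $d$-form on $\bP$ with values in $L$. As $\bP$ has quotient singularities, this form is regular on any resolution. Hence $\rho^*\eta\cdot\omega$ is a regular anti-invariant bicanonical form on a resolution of $F$, while $\omega^2$ is invariant. So $\varphi_{2,F}$ is birational.
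\end{proof}

\begin{thebibliography}{99}

\bibitem{AdJ} D.~Abramovich, A.~J.~de Jong, \emph{Smoothness, semistability, and toroidal geometry}, J. Algebraic Geom. \textbf{6} (1997), 789--801.

\bibitem{AI} F.~Ambro, A.~Ito, \emph{Successive minima of line bundles}, Adv. Math. \textbf{365} (2020), 107045.

\bibitem{AWW} G.~Averkov, C.~Wagner, R.~Weismantel, \emph{Maximal lattice-free polyhedra: finiteness and an explicit description in dimension three}, Math. Oper. Res. \textbf{36} (2011), 721--742.

\bibitem{Bal} F.~Balla\"y, \emph{Lower bounds for Seshadri constants via successive minima of line bundles}, arXiv:2203.07149.

\bibitem{CCJ} J.~A.~Chen, M.~Chen, C.~Jiang, \emph{The Noether inequality for algebraic $3$-folds}, with an appendix by J.~Koll\'ar, Duke Math. J. \textbf{169} (2020), 1603--1645.

\bibitem{Chen18} M.~Chen, \emph{On minimal $3$-folds of general type with maximal pluricanonical section index}, Asian J. Math. \textbf{22} (2018), 257--268.

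\bibitem{CJY} M.~Chen, C.~Jiang, J.~Yan, \emph{On the bicanonical map of algebraic threefolds of general type}, arXiv:2305.19960.

\bibitem{CL} M.~Chen, H.~Liu, \emph{A lifting principle for canonical stability indices of varieties of general type}, arXiv:2310.00651.

\bibitem{DiB} L.~Di Biagio, \emph{Pluricanonical systems for $3$-folds and $4$-folds of general type}, arXiv:1001.3340.

\bibitem{EKL} L.~Ein, O.~K\"uchle, R.~Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. \textbf{42} (1995), 193--219.

\bibitem{HK} J.-M.~Hwang, J.~Keum, \emph{Seshadri-exceptional foliations}, Math. Ann. \textbf{325} (2003), 287--297.

\bibitem{JL} C.~Jiang, Z.~Liu, \emph{On bicanonical maps of threefolds of general type with large volumes}, arXiv:2512.18638.

\bibitem{Kol97} J.~Koll\'ar, \emph{Singularities of pairs}, Algebraic geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. \textbf{62}, Part 1, Amer. Math. Soc., 1997, 221--287.

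\bibitem{Kol07} J.~Koll\'ar, \emph{Kodaira's canonical bundle formula and adjunction}, Flips for $3$-folds and $4$-folds, Oxford Univ. Press, 2007, 134--162.

\bibitem{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry, I}, Springer-Verlag, Berlin, 2004.

\bibitem{Mas} V.~Ma\c{s}ek, \emph{Very ampleness of adjoint linear systems on smooth surfaces with boundary}, Nagoya Math. J. \textbf{153} (1999), 1--29.

\bibitem{Reider} I.~Reider, \emph{Vector bundles of rank $2$ and linear systems on algebraic surfaces}, Ann. of Math. (2) \textbf{127} (1988), 309--316.

\bibitem{Tod} G.~Todorov, \emph{Pluricanonical maps for threefolds of general type}, Ann. Inst. Fourier \textbf{57} (2007), 1315--1330.

\bibitem{Wang} P.~Wang, \emph{On pluricanonical boundedness of varieties of general type}, arXiv:2508.21459.

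\bibitem{Xiao} G.~Xiao, \emph{Finitude de l'application bicanonique des surfaces de type g\'en\'eral}, Bull. Soc. Math. France \textbf{113} (1985), 23--51.

\bibitem{Xu} J.~Xu, \emph{The third and fourth pluricanonical maps of threefolds of general type}, Math. Proc. Cambridge Philos. Soc. \textbf{157} (2014), 209--220.

\end{thebibliography}
\end{document}
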